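\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\GT}{\textup{\textsc{GT}}}
\newcommand{\GTE}{\textup{\textsc{GTE}}}
\newcommand{\NP}{\textsf{\textup{NP}}}
\newcommand{\XP}{\textsf{\textup{XP}}}
\newcommand{\Wone}{\textsf{\textup{W[1]}}}
\newcommand{\BigO}[1]{\mathcal{O}(#1)}
\newcommand{\problembox}[3]{\par\medskip\noindent
  \fbox{\parbox{0.97\textwidth}{\textsc{#1}\\
  \textbf{Input:} #2\\ \textbf{Question:} #3}}\par\medskip}

\begin{document}
\title{A Shortcut to Tractability for Geometric Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Depian, Fink, Firbas, Ganian, and N\"ollenburg proved that computing geometric
thickness is fixed-parameter tractable in the vertex cover number. Their proof
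rests on a characterization of when a vertex of a drawing can be duplicated.
We give a short, self-contained proof that needs no such characterization: the
new vertex goes on the segment between two existing copies, and one triangle
shows that this position works. We recover their kernel bound and obtain a
polynomial kernel for each fixed number of layers. In an independent second
part, we give short proofs of their two hardness results for extending partial
drawings.
\end{abstract}

\section{Introduction}

The \emph{geometric thickness} of a graph is the least number of colors needed
to draw it with straight edges so that edges of the same color never
cross~\cite{DEH}. It is the straight-line counterpart of the classical
thickness~\cite{Tutte}, and it cannot be bounded by any function of the
latter~\cite{Eppstein}. Deciding whether two colors suffice is
\NP-hard~\cite{DGM}, and the general problem is $\exists\mathbb{R}$-complete on
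multigraphs~\cite{FKMPTV}.

The parameterized study of the problem was started by Depian, Fink, Firbas,
Ganian, and N\"ollenburg~\cite{DFFGN}, whose leading result is fixed-parameter
tractability in the vertex cover number. Related drawing problems have since
been solved under more general parameters~\cite{Firbas,DFFGPR}, but we know of
no other proof of their result. The aim of this article is to show how little
geometry it requires.

\subsection{Contributions}

Our main contribution is a simpler proof of the following statement, which is
Theorem~1 of~\cite{DFFGN}.

\begin{theorem}\label{thm:vc}
There is a computable function $f$ such that \textup{\textsc{Geometric
Thickness}} can be decided in time $f(k)+n^{\BigO{1}}$ on $n$-vertex graphs of
vertex cover number~$k$.
\end{theorem}

We keep the outline of Depian et al., which was used earlier for book
thickness~\cite{BGMN}: delete a vertex that has many twins, and reinsert it
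next to one of them. The idea of looking for two equally colored twins in one
cell of a line arrangement is also theirs. The difficult step is the
reinsertion. For this, they describe the possible positions of a copy by
half-planes and ``tie'' shapes, and intersect the ties to form an admissible
region. They then prove that a vertex can be copied within its cell if and only
if this region is nonempty, and apply each direction to a different drawing.

We replace all of this by Lemma~\ref{lem:clone}, which names the position
directly: \emph{move a little from one twin towards the other}. We also do
without the treewidth bound of Dujmovi\'c and Wood~\cite{DW}. The only external
result in our proof is Tarski's decision procedure, which solves the kernel.

The rest of the geometric machinery in~\cite{DFFGN} serves the problem of
extending a partial drawing. It can be avoided as well, and we reprove their
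Theorems~4 and~5.

\begin{theorem}\label{thm:w1}
Let $k$ be the total number of missing vertices and edges. Then
\textup{\textsc{Geometric Thickness Extension}} is in \XP\ for the parameter
$k$, and it is \Wone-hard even for the parameter $k$ plus the number of layers.
\end{theorem}

\begin{theorem}\label{thm:np}
\textup{\textsc{Geometric Thickness Extension}} remains \NP-hard when all that
is missing are two vertices and the edges incident to them.
\end{theorem}

Here, rectangles and vertical walls take the place of the original choice
gadgets and their trigonometric analysis. We do not revisit the two other
results of~\cite{DFFGN}, on the feedback edge number and on missing edges
alone, whose proofs are already short.

\subsection{Preliminaries}

We follow~\cite{Cygan} for parameterized complexity and write
$[n]=\{1,\dots,n\}$. Graphs are finite and simple, and $\ell\ge1$. Two edges
are \emph{independent} if they have no common endpoint.

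Suppose that the vertices of a graph are placed in the plane and that each edge
is given one of $\ell$ colors by a map $\chi$. We identify vertices with points
and edges with closed segments. The colored placement is \emph{valid} if any
two independent edges of the same color are disjoint. It is a \emph{geometric
$\ell$-layer drawing} if, in addition, the points are distinct and none lies in
the interior of an edge.

\problembox{Geometric Thickness (GT)}{A graph $G$ and a number of layers
$\ell$.}{Has $G$ a geometric $\ell$-layer drawing?}

Disjoint closed segments have positive distance, so validity survives small
movements of the vertices. This gives a well-known fact.

\begin{observation}\label{obs:general}
A graph with a valid placement in $\ell$ colors has a geometric $\ell$-layer
drawing in general position, that is, with no three vertices on a line.
\end{observation}

For a fixed coloring, a valid placement exists if and only if
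\begin{equation}\label{eq:sentence}
\exists\,(p_v\in\mathbb{R}^2)_{v\in V(G)}\ \ \forall\lambda,\mu\in[0,1]\colon\
\bigwedge_{ab,\,cd}(1-\lambda)p_a+\lambda p_b\neq(1-\mu)p_c+\mu p_d,
\end{equation}
where $ab,cd$ range over the independent pairs of equally colored edges. The
first-order theory of the reals is decidable~\cite{Tarski}, so trying all
colorings decides \GT.

\section{Parameterizing by the Vertex Cover Number}\label{sec:vc}

The proof of Theorem~\ref{thm:vc} has two steps. We first show that two
suitable twins make room for a third, and then find such twins by counting. As
in~\cite{DFFGN}, two distinct vertices $u,v$ of a drawing are \emph{clones} if
they have the same neighborhood $N$ and $\chi(ua)=\chi(va)$ for all $a\in N$.
Note that $u,v\notin N$.

\paragraph{A Third Clone between Two Clones.}
The following lemma is illustrated in Figure~\ref{fig:clone}.

\begin{lemma}\label{lem:clone}
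In a geometric $\ell$-layer drawing of $G$ in general position, let $u,v$ be
clones with neighborhood $N$. Suppose that no line through two vertices of $N$
separates $u$ from $v$. Then the graph obtained from $G$ by adding a vertex $w$
with neighborhood $N$ has a geometric $\ell$-layer drawing.
\end{lemma}

\begin{proof}
Place $w\ne u$ on the segment $uv$, and set $\chi(wa)=\chi(ua)$ for all
$a\in N$. By Observation~\ref{obs:general}, it suffices to show that this is
valid when $w$ is close enough to $u$. All new edges share $w$, so consider a
new edge $wa$ and an old edge $e$ of the same color that is not incident
to~$a$.

If $e$ is not incident to $u$, then $e$ is disjoint from $ua$. Hence it is
disjoint from $wa$ once $w$ is close enough to $u$.

Otherwise, $e=ub$ for some $b\in N\setminus\{a\}$. Let $\Delta$ be the closed
triangle $uva$. As $u$ and $v$ lie strictly on one side of the line $ab$, this
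line meets $\Delta$ only in $a$. Thus $b\notin\Delta$. Moreover, $ub$ misses the
side $va$, because these are independent edges of the same color. A segment
that enters a triangle at a corner can leave it only through the opposite side.
Therefore $ub$ meets $\Delta$ only in $u$, whereas
$wa\subseteq\Delta\setminus\{u\}$.
\qed\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,
  dot/.style={circle,fill,inner sep=1.3pt}]
\begin{scope}
  \fill[gray!20] (0,0)--(2.2,0)--(0.3,1.5)--cycle;
  \draw[dotted] (-1.46,-1.25)--(0.46,1.75);
  \draw[thick] (0,0)--(0.3,1.5)--(2.2,0)--(-1.3,-1)--cycle;
  \draw[thick,dashed,red] (0.3,1.5)--(0.55,0)--(-1.3,-1);
  \node[dot,label=left:$u$] at (0,0) {};
  \node[dot,label=right:$v$] at (2.2,0) {};
  \node[dot,label=left:$a$] at (0.3,1.5) {};
  \node[dot,label=left:$b$] at (-1.3,-1) {};
  \node[dot,red,label=above right:$w$] at (0.55,0) {};
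\end{scope}
\begin{scope}[xshift=4.6cm]
  \fill[gray!20] (0,0)--(2.2,0)--(0.3,1.5)--cycle;
  \draw[dotted] (0.175,1.75)--(1.55,-1);
  \draw[thick] (0,0)--(0.3,1.5)--(2.2,0)--(0.8,0.5)--cycle;
  \draw[thick,dashed,red] (0.3,1.5)--(0.55,0);
  \node[dot,label=left:$u$] at (0,0) {};
  \node[dot,label=right:$v$] at (2.2,0) {};
  \node[dot,label=left:$a$] at (0.3,1.5) {};
  \node[dot] at (0.8,0.5) {};
  \node at (0.98,0.68) {$b$};
  \node[dot,red,label=below:$w$] at (0.55,0) {};
\end{scope}
\end{tikzpicture}
\caption{All edges shown have the same color, and $\Delta$ is shaded. Left: the
new clone~$w$. Right: $ub$ could meet $wa$ only by ending inside $\Delta$, and
then the line $ab$ would separate $u$ from $v$.}
\label{fig:clone}
\end{figure}

\paragraph{Counting the Twins.}
Set $t(d)=\ell^d(d^4+1)+1$.

\begin{lemma}\label{lem:kernel}
Let $S$ be a vertex cover of $G$ of size $s$. For every $N\subseteq S$, delete
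all but $t(|N|)$ of the vertices outside $S$ with neighborhood $N$, if there are
more. The resulting instance of \GT\ is equivalent to $(G,\ell)$ and has at
most $s+(s^4+2)(\ell+1)^s$ vertices.
\end{lemma}

\begin{proof}
Deleting vertices preserves drawings. For the converse, we reinsert the deleted
vertices one by one. Take a drawing of the current graph in general position,
and let the next vertex have neighborhood $N$, with $d=|N|$. The drawing
contains at least $t(d)$ vertices with this neighborhood, and the edges of each
are colored in one of $\ell^d$ ways.

The set $N$ spans $m\le d^2$ lines. When these are added in turn, the $i$th
line creates at most $i$ new cells, so there are at most $m^2+1\le d^4+1$
cells.\footnote{The arXiv version of~\cite{DFFGN} uses the cell count for $|S|$
lines rather than $\binom{|S|}{2}$ lines. This affects only the threshold in
their reduction rule, and not their result.}
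By the choice of $t(d)$, two of our vertices agree in both coloring and cell,
and Lemma~\ref{lem:clone} applies to them.

Finally, at most $\sum_{N\subseteq S}(s^4+2)\ell^{|N|}=(s^4+2)(\ell+1)^s$
vertices remain outside~$S$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:vc}]
The endpoints of a maximal matching form a vertex cover $S$ of size $s\le2k$.
If $\ell\ge s$, we accept: coloring each edge by one of its endpoints in $S$
makes every color class a star, so every placement is valid. Otherwise,
Lemma~\ref{lem:kernel} yields in polynomial time an equivalent instance with
$\ell<2k$ and at most $2k+(16k^4+2)(2k)^{2k}$ vertices. We decide it
using~\eqref{eq:sentence}.
\qed\end{proof}

For $\ell\ge2$, the kernel of Lemma~\ref{lem:kernel} has $\ell^{\BigO{k}}$
vertices, which is the bound of~\cite{DFFGN}. A counting argument that Fink,
Pfretzschner, and Rutter~\cite{FPR} used for simultaneous planarity gives more.

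\begin{corollary}
For every fixed $\ell$, \GT\ has a kernel with $\BigO{k^{2\ell}}$ vertices.
\end{corollary}

\begin{proof}
In a drawing, suppose that $r$ vertices outside $S$ each have at least three
edges of color $c$. These edges form a planar bipartite graph, so
$3r\le2(r+s)$, that is, $r\le2s$. A vertex of degree above $2\ell$ has three
edges of some color. We may thus reject if more than $2\ell s$ vertices outside
$S$ have such a degree. Otherwise, Lemma~\ref{lem:kernel} leaves at most
$s+2\ell s+(s+1)^{2\ell}\,t(2\ell)$ vertices.
\qed\end{proof}

\section{Geometric Thickness Extension}\label{sec:ext}

We turn to Theorems~\ref{thm:w1} and~\ref{thm:np}, which concern the following
problem. Nothing in this section is needed for Theorem~\ref{thm:vc}.

\problembox{Geometric Thickness Extension (GTE)}{A graph $G$, a number of
layers $\ell$, and a geometric $\ell$-layer drawing, with rational coordinates,
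of a subgraph $H$ of $G$.}{Can the missing vertices and edges be added so as to
form a geometric $\ell$-layer drawing of $G$?}

In both reductions, $H$ arises from $G$ by deleting vertices, and its drawing
has no crossings at all. To show that an extension exists, it is then enough to
give a valid placement. Indeed, moving the missing vertices slightly, off all
lines through two other vertices, turns it into a drawing.

\paragraph{Confining a Vertex.}
One of the colors will be called $0$. A \emph{ring} is the boundary of an
axis-parallel rectangle, drawn as a monochromatic cycle on four new vertices. A
\emph{room} for a missing vertex $z$ is a closed axis-parallel rectangle $R$ of
width $1$ and height at least $1$, equipped with
\begin{itemize}
\item a ring of color $0$ on its boundary,
\item a new vertex at its center, the \emph{anchor}, whose only neighbor is $z$,
\item one square ring of each other color, centered at the anchor, with distinct
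side lengths below $1/2$.
\end{itemize}
Nested cycles around anchors come from~\cite{DFFGN}, where they fix the color
of an edge. With all colors present, they fix the location of its endpoint.

\begin{observation}\label{obs:room}
In every extension, $z$ lies in $R$, and no edge from $z$ to a vertex outside
$R$ has color $0$.
\end{observation}

\begin{proof}
If $z$ were outside $R$, its edge to the anchor would meet a ring of every
color. So $z\in R$, and every edge from $z$ to the outside meets the ring of
color~$0$.
\qed\end{proof}

\paragraph{Few Missing Vertices and Edges.}
Like Depian et al., we represent the vertices of a clique by positions and use
drawn edges to block unwanted lines of sight. We avoid their placement analysis
by encoding a pair of numbers in a sum, as is common in reductions to
\textsc{Subset Sum}.

\begin{proof}[of Theorem~\ref{thm:w1}]
We reduce from \textsc{Clique}, which is \Wone-hard~\cite{Cygan}. Let $X$ be a
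graph on $[n]$, and let $h$ be the clique size. Put $N=hn$, and split $[N]$ into
blocks $B_i=\{(i-1)n+x : x\in[n]\}$ for $i\in[h]$. The number $(i-1)n+x$
\emph{represents} the vertex $x$. Call $(p,q)\in B_i\times B_j$
\emph{compatible} if $p=q$, or if $i\ne j$ and $p,q$ represent adjacent
vertices. Then $X$ has an $h$-clique if and only if
\begin{equation}\label{eq:clique}
\text{there are $p_i,q_i\in B_i$, $i\in[h]$, with $(p_i,q_j)$ compatible for all
$i,j\in[h]$.}
\end{equation}

Set $\alpha(p)=10Np$, $\beta(q)=10q$, $M=10N^2+10$, and $L=(h+1)M$. The colors
are $0,\dots,h$. The missing vertices are $u_1,\dots,u_h$ and $v_1,\dots,v_h$,
and all $u_iv_j$ are edges. The rooms of $u_i$ and $v_j$ are, respectively,
\begin{align*}
R_i&=[-L-1,-L]\times[\min\alpha(B_i)-1,\ \max\alpha(B_i)+1],\\
R'_j&=[L,L+1]\times[\min\beta(B_j)-1,\ \max\beta(B_j)+1].
\end{align*}
They are pairwise disjoint and lie between the heights $0$ and $M$.

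A \emph{wall} is a vertical segment from height $0$ to height $M$ from which
some open intervals of length $2$, its \emph{gaps}, are removed. Each remaining
piece is drawn as an edge on two new vertices. For every $c\in[h]$, we draw
three walls of color~$c$:
\begin{itemize}
\item at abscissa $-L+c$, with gaps centered at $\alpha(p)$ for all $p\in[N]$;
\item at abscissa $L-c$, with gaps centered at $\beta(q)$ for all $q\in[N]$;
\item at abscissa $c$, with gaps centered at $(\alpha(p)+\beta(q))/2$ for all
compatible $(p,q)$.
\end{itemize}
The construction takes polynomial time. It has $h+1$ layers, $2h$ missing
vertices, and $h^2+2h$ missing edges.

Consider any segment from a point of $R_i$ at height $y$ to a point of $R'_j$ at
height $y'$. Its slope is at most $M/(2L)=1/(2h+2)$ in absolute value. The
three walls of a color are at horizontal distance at most $h+1$ from its left
end, its right end, and its midpoint, respectively. Hence:
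\begin{equation}\label{eq:heights}
\text{the segment reaches these walls at heights within $\tfrac12$ of $y$, $y'$,
and $\tfrac{y+y'}{2}$.}
\end{equation}

$(\Rightarrow)$ Given~\eqref{eq:clique}, place $u_i$ at
$(-L-\frac14,\alpha(p_i))$ and $v_j$ at $(L+\frac14,\beta(q_j))$. Give the
anchor edges color $0$; they stay in the interiors of their rooms. Give $u_iv_j$
color~$i$. These edges stay clear of the square rings, and they pass through
gaps by~\eqref{eq:heights}. Any two of them with the same color share an
endpoint, so the placement is valid.

$(\Leftarrow)$ Given an extension, let $y_i$ and $y'_j$ be the heights of $u_i$
and $v_j$. By Observation~\ref{obs:room}, these vertices lie in their rooms, and
$u_iv_j$ has a nonzero color. It thus passes through a gap in each of the three
walls of that color. By~\eqref{eq:heights}, there are $p,q\in[N]$ and a
compatible pair $(p',q')$ such that
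\[
|y_i-\alpha(p)|<\tfrac32,\qquad |y'_j-\beta(q)|<\tfrac32,\qquad
|y_i+y'_j-\alpha(p')-\beta(q')|<3.
\]
The first inequality determines $p=:p_i$ from $y_i$ alone, and $p_i\in B_i$
because $u_i\in R_i$. Likewise, the second determines $q=:q_j\in B_j$. Together,
the three give $10\,|(Np_i+q_j)-(Np'+q')|<6$. So $Np_i+q_j=Np'+q'$, and since
$q_j,q'\in[N]$, we get $(p_i,q_j)=(p',q')$. This proves~\eqref{eq:clique}.

\smallskip
Membership in \XP\ follows from real algebra, as in~\cite{DFFGN}. Unused colors
are interchangeable, so it suffices to try $|E(G)|^k$ colorings of the missing
edges. For each, substitute the given coordinates into~\eqref{eq:sentence}, and
add conjuncts stating that the vertices are distinct and that none lies on an
edge not incident to it. The sentence has polynomial length, quadratic
polynomials with rational coefficients, and at most $2k+2$ variables. For a
fixed number of variables, Renegar's algorithm~\cite{Renegar} decides such
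sentences in polynomial time.
\qed\end{proof}

\paragraph{Two Missing Vertices.}
The logic of the next reduction is that of~\cite{DFFGN}, who adapt it
from~\cite{DFGN}. Our only real change is to use rooms in place of choice
gadgets.

\begin{proof}[of Theorem~\ref{thm:np}]
Take a \textsc{3-SAT} formula with variables $x_1,\dots,x_n$ and clauses
$C_1,\dots,C_m$. The colors are $0$ and the $2n$ literals. Put $L=4(n+m)+3$.
Draw a vertex $x_i$ at $(L,-4i)$ and a vertex $C_j$ at $(L,4j)$. Center square
rings of distinct side lengths below $2$ at each of these vertices: at $x_i$,
one for each literal other than $x_i$ and $\neg x_i$, and at $C_j$, one for each
literal not in $C_j$. There are two missing vertices. The vertex $u$ has the
room $[-1,0]\times[2,3]$ and is adjacent to every $x_i$. The vertex $v$ has the
room $[-1,0]\times[-3,-2]$ and is adjacent to every $C_j$. When $u$ and $v$ are
in their rooms, all edges $ux_i$ and $vC_j$ have slope at most $1$ in absolute
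value.

$(\Rightarrow)$ Given a satisfying assignment, place $u$ at $(-\frac14,\frac52)$
and $v$ at $(-\frac14,-\frac52)$. Color the anchor edges $0$, color $ux_i$ with
the false literal of $x_i$, and color $vC_j$ with a true literal of $C_j$. By
the slope bound, the only square rings that $ux_i$ or $vC_j$ meets are those
around its right endpoint, and these have other colors. No $ux_i$ has the color
of any $vC_j$, so the placement is valid.

$(\Leftarrow)$ In an extension, the rings and Observation~\ref{obs:room} force
$ux_i$ to have color $x_i$ or $\neg x_i$. Declare this literal false. Similarly,
the color of $vC_j$ is a literal of $C_j$. Every $ux_i$ is above $vC_j$ at
abscissa $0$ and below it at abscissa $L$, so these edges cross and their colors
differ. Hence the color of $vC_j$ is a true literal.
\qed\end{proof}

\section{Concluding Remarks}

Tractability of geometric thickness in the vertex cover number comes down to
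one triangle and the pigeonhole principle. The kernel is polynomial for each
fixed number of layers, and it would be interesting to know whether \GT\ has a
kernel polynomial in the vertex cover number alone.

Depian et al.\ ask about treedepth and treewidth. A natural first step is
vertex integrity, where whole components play the role of twins and where
simultaneous planarity has recently been settled~\cite{DFFGPR}. Our argument
does not carry over directly. It uses that all new edges share an endpoint and
that their other endpoints stay fixed, and both properties fail when a larger
component is copied.

\end{document}
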